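\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{thmA}{Theorem \ref{thm:ae}}
\newtheorem*{thmB}{Theorem \ref{thm:op}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PN}{\mathcal{P}(\mathbb{N})}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\ov}{\overline}
\DeclareMathOperator*{\Maj}{Maj}
\DeclareMathOperator{\graph}{graph}

\begin{document}

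\title{Martin's Conjecture in the Enumeration Degrees without Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakid Cordero proved that a uniformly invariant function on an enumeration degree is constant, increasing, or above the skip. We remove the uniformity hypothesis in two settings. First, every measurable $e$-invariant function is almost everywhere equivalent to $C$, $C\oplus A$, $C\oplus\ov A$ or $C\oplus A\oplus\ov A$, for a fixed set $C$. Thus, up to a constant, the identity, the skip and the jump are the only nontrivial examples. Second, every Borel order-preserving function on the enumeration degrees is constant on a cone, increasing on a cone, or above the skip on a cone. This is part 1 of Martin's Conjecture for such functions. We also show that part 2 fails for them, and that measure cannot be replaced by category.
\end{abstract}

\maketitle

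\section{Introduction}

Martin's Conjecture makes precise the impression that iterating the jump is the only natural way to pass from one Turing degree to another. Part 1 says that, under the Axiom of Determinacy (AD), a Turing invariant function is constant on a cone or increasing on a cone. Part 2 says that the increasing functions are prewellordered, with the jump as successor. Both parts hold for uniformly invariant functions \cite{Steel,SS}, and Bard \cite{Bard} traced the uniform part 1 to a dichotomy inside a single degree. For order-preserving functions, part 1 is due to Lutz and Siskind \cite{LS}, and the Borel case of part 2 to Slaman and Steel \cite{SS}.

Nakid Cordero \cite{NC} carried the problem to the enumeration degrees. There the cone theorem fails, and the Turing jump has two extensions: the enumeration jump $A'$ and the skip $A^\diamond$. His main result is a local trichotomy.

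\begin{theorem}[Nakid Cordero {\cite[Theorem 5.1]{NC}}]\label{thm:NC}
If a uniformly $e$-invariant function $f\colon\deg_e(A)\to\PN$ takes more than one value, then $A\leq_e f(A)$ or $A^\diamond\leq_e f(A)$.
\end{theorem}

The identity and the skip show that the conclusion is sharp, so the room for improvement is in the hypothesis. Uniformity cannot simply be deleted: using Kalimullin pairs, Nakid Cordero built a Borel $e$-invariant function that violates the trichotomy somewhere in every cone \cite[Section 6]{NC}. We show that uniformity can be deleted at the price of a null set. In that setting we can also replace the lower bounds by an exact classification.

\begin{thmA}
Let $f\colon\PN\to\PN$ be Lebesgue measurable, and suppose that $f(\pi A)\equiv_e f(A)$ for every $A$ and every computable permutation $\pi$ of $\N$. Then there is a set $C$ such that one of the following holds for almost every $A$:
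\[f(A)\equiv_e C,\qquad f(A)\equiv_e C\oplus A,\qquad f(A)\equiv_e C\oplus\ov A,\qquad f(A)\equiv_e C\oplus A\oplus\ov A.\]
\end{thmA}

Every measurable $e$-invariant function satisfies the hypothesis. Moreover, for almost every $A$ we have $A^\diamond\equiv_e\ov A\oplus\varnothing'$ and $A'\equiv_eA\oplus\ov A\oplus\varnothing'$. So, almost everywhere and up to a constant, the theorem confirms the suggestion in \cite{NC} that the skip and the jump account for all natural examples.

Our second theorem has no exceptional set. Despite the lack of a cone theorem, a single alternative holds at every degree of a cone.

\begin{thmB}
Let $f\colon\PN\to\PN$ be order-preserving for $\leq_e$. Assume that $f$ is Borel, or assume AD. Then $f$ is constant in degree on a cone, or $A\leq_ef(A)$ on a cone, or $A^\diamond\leq_ef(A)$ on a cone.
\end{thmB}

The closest earlier results concern the Turing degrees. Steifer \cite{Steifer} introduced a decoding method, based on majority votes over an expanding family of permutations, to prove that Turing equivalence is not universal. Kjos-Hanssen then showed that a Borel Turing invariant function is almost everywhere constant in degree or almost everywhere increasing; see Liu \cite[Theorem 1.2]{Liu}. That theorem follows from Theorem~\ref{thm:ae}.

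We share two devices with these proofs: the majority vote (Lemma~\ref{lem:core} and Step 1 of Lemma~\ref{lem:track}), and the use of finitely many sheets of coordinates as advice \cite[Section 2.2]{Liu}. However, their decoders flip bits of the input, compare outputs, and choose the next program from a prefix of a total oracle. None of this is available here. Flipping infinitely many bits need not preserve the enumeration degree, and an enumeration operator never learns that a number is absent.

Section~\ref{sec:neg} marks the limits of the two theorems. The category analogue of the first is false, and the second has no companion part 2, even for uniformly order-preserving functions. Section~\ref{sec:unif} shows that an invariant function becomes uniform on a large set once some coordinates are frozen. Section~\ref{sec:ae} classifies the uniform functions and then releases the frozen coordinates. Section~\ref{sec:op} passes from measure to cones. We work in ZF${}+{}$DC.

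\section{Enumeration Operators and Random Sets}\label{sec:pre}

Our notation follows \cite{NC}. An \emph{operator} is an enumeration operator, given by an index in the standard list $(\Gamma_e)$. Put $K_A=\{\langle e,n\rangle\mid n\in\Gamma_e(A)\}$, so that $K_A\equiv_eA$. The skip \cite{AGK} is $A^\diamond=\ov{K_A}$, and the jump is $A'=K_A\oplus\ov{K_A}$. We write $\iota(A)=A\oplus\ov A$, and $A^{(\omega)}$ for the Turing $\omega$-jump. A \emph{cone} is a set $\{A\mid A\geq_eB\}$.

A function $f$ is \emph{order-preserving} if $A\leq_eB$ implies $f(A)\leq_ef(B)$. It is \emph{uniformly} so if an index for the second reduction can be computed from any index for the first.

For finitely many sets $X_i$, let $\Maj_iX_i$ consist of the numbers that lie in more than half of them. If more than half of the $X_i$ equal $X$, then $\Maj_iX_i=X$. Majorities and compositions of operators are operators, effectively in the indices.

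All index sets $I$ below are countably infinite and come with a computable numbering. We identify subsets of $I$ with points of $2^I$, and $\mu$ is the coin-tossing measure. A permutation $\pi$ of $I$ acts by $\pi x=\pi[x]$ and preserves $\mu$. By the Hewitt--Savage law, a measurable set invariant under finitely supported permutations is null or conull. Call $f$ \emph{permutation invariant} if $f(\pi x)\equiv_ef(x)$ for all $x$ and all computable $\pi$. The four \emph{types} are the functions $\T(x)=\varnothing$, $x$, $\ov x$ and $x\oplus\ov x$.

\begin{lemma}\label{lem:skip}
For almost every $A$, we have $A^\diamond\equiv_e\ov A\oplus\varnothing'$.
\end{lemma}

\begin{proof}
Always $\ov A\leq_eA^\diamond$ and $\varnothing'\equiv_e\varnothing^\diamond\leq_eA^\diamond$. Conversely, the total set $\varnothing'$ computes, for each $n$, finitely many axioms for ``$n\in K_A$'' that cover $\{A\mid n\in K_A\}$ up to measure $2^{-n}$. By Borel--Cantelli, for almost every $A$ and all large $n$, we have $n\notin K_A$ if and only if each of these axioms meets $\ov A$.
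\end{proof}

Given permutations $\pi_1,\dots,\pi_N$ of $I$, their \emph{average} is the map $Mu=\frac1N\sum_nu\circ\pi_n$ on $L^2(2^I)$. Their \emph{norm} is the norm of the map given by the same formula on $\ell^2(I)$. Inverting all the $\pi_n$, or composing them all on one side with a fixed permutation, does not change the norm. Let $\F$ be the free group on generators $t_n$, $n\in\Z$, acting on itself by left multiplication. The next lemma is standard.

\begin{lemma}\label{lem:norm}
\begin{enumerate}[(a)]
\item If $\pi_1,\dots,\pi_N$ have norm $\lambda$, then $\|Mu-\int u\|_2\leq\lambda\|u\|_2$.
\item Any $N$ distinct generators $t_n$ have norm at most $2/\sqrt N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Walsh basis identifies the functions of mean zero with $\ell^2$ of the nonempty finite subsets of $I$, compatibly with permutations. For $\xi$ in this space, put $\hat\xi(i)=(\sum_{E\ni i}|\xi(E)|^2/|E|)^{1/2}$. Then $\|\hat\xi\|=\|\xi\|$. By Cauchy--Schwarz, $|\sum_E\xi(\pi E)\zeta(E)|\leq\sum_i\hat\xi(\pi i)\hat\zeta(i)$. Now average over $\pi=\pi_n$.

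(b) Let $p_n$ be the projection onto the reduced words that begin with $t_n^{-1}$. The $p_n$ are mutually orthogonal, and the maps $t_n(1-p_n)$ have mutually orthogonal ranges. So $\sum t_np_n$ and $\sum t_n(1-p_n)$ both have norm at most $\sqrt N$.
\end{proof}

Fix $d=10^6$ and $\eps_0=10^{-4}$. Then $t_1,\dots,t_d$ have norm at most $1/500$. The following is a variant of \cite[Lemma 3.2]{Steifer} and \cite[Lemma 2.7]{Liu}.

\begin{lemma}\label{lem:core}
Let $M_1,M_2,M_3$ be averages of families of norm at most $1/500$, and let $B$ be Borel with $\mu(B)\leq\eps\leq\eps_0$. There is a Borel set $P$ disjoint from $B$ such that $\mu(P)\geq1-2\eps$ and $M_i1_{P^c}\leq1/50$ everywhere on $P$, for $i=1,2,3$.
\end{lemma}

\begin{proof}
Let $B_0=B$ and $B_{n+1}=B\cup\bigcup_i\{M_i1_{B_n}>1/50\}$. These sets increase. Suppose $\mu(B_n)\leq2\eps$. As $2\eps\leq1/100$, Lemma~\ref{lem:norm} and Chebyshev's inequality give $\mu\{M_i1_{B_n}>1/50\}\leq\mu(B_n)/25$. Hence $\mu(B_{n+1})\leq2\eps$. Let $P$ be the complement of $\bigcup_nB_n$.
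\end{proof}

\section{Two Negative Results}\label{sec:neg}

Nothing in this section is used later. We first rule out a category version of Theorem~\ref{thm:ae}.

\begin{proposition}\label{prop:cat}
There is a Borel $e$-invariant function $f$ that is not constant in degree on any nonmeager set and such that, for each $D$, only meagerly many $A$ satisfy $A\leq_eD\oplus f(A)$ or $A^\diamond\leq_eD\oplus f(A)$.
\end{proposition}

\begin{proof}
Every countable Borel equivalence relation on a Polish space is hyperfinite on an invariant comeager Borel set \cite[Theorem 12.1]{KM}. Every hyperfinite relation is Borel reducible to eventual equality on $2^\N$ \cite{DJK}. Let $\varphi$ be such a reduction for $\equiv_e$ on such a set $Z$. Put
\[f(A)=\Bigl\{q\in\mathbb Q\Bigm| q<\sum_n\varphi(A)(n)2^{-n}\Bigr\}\]
for $A\in Z$, and $f(A)=\varnothing$ otherwise. Equivalent inputs give cuts that differ by a rational translation, so $f$ is $e$-invariant. It is countable-to-one on $Z$, which gives the first claim.

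For each operator $\Gamma$, the sets $\Gamma(D\oplus f(A))$ form a chain under inclusion, and a chain is nowhere dense in $2^\N$. So $D\oplus f(A)$ enumerates $A$ or $\ov A$ only for meagerly many $A$. Finally, $\ov A\leq_eA^\diamond$.
\end{proof}

The infinite antichains of \cite{NC} are obtained by patching functions together along disjoint cofinal sets of degrees. Theorem~\ref{thm:op} limits such patching for order-preserving functions, so one might hope that they are at least well-founded. They are not.

\begin{theorem}\label{thm:desc}
There are Borel uniformly order-preserving functions $f_1,f_2,\dots$ such that $A'\leq_ef_{n+1}(A)\leq_ef_n(A)$ for all $A$, while every cone contains an $A$ with $f_n(A)\nleq_ef_{n+1}(A)$.
\end{theorem}

We use variants of Roy's lattice space; see \cite{KNP} for the role of such spaces in the enumeration degrees. If $r\in\N^\N$ is eventually constant with value $i$, put $w(r)=\graph(r)\oplus\{\lfloor i/2\rfloor,\lceil i/2\rceil\}$. Let $p=w(0^\infty)$ and $q_n=\graph(0^\infty)\oplus\{n\}$. For $n\geq1$, let $W_n$ consist of $q_n$ and all $w(r)$ with $\lim r\leq2n$. Give $W_n$ the Scott topology: a basic open set consists of the points that contain a given finite set. Operators are continuous in this topology.

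\begin{lemma}\label{lem:roy}
If $m>n$ and $\phi\colon W_n\to W_m$ is continuous, then $\phi(p)=\phi(q_n)$.
\end{lemma}

\begin{proof}
Call an integer-valued function $\psi$ \emph{tame} if each point $x$ has a neighbourhood on which $|\psi-\psi(x)|\leq1$. Tame functions pull back along continuous maps.

For any two distinct points of $W_m$, some tame function has values at them that differ by $2m$. If their first components differ, a locally constant function will do. Otherwise they are $p$ and $q_m$, and we use $\graph(r)\oplus L\mapsto\min L+\max L$.

It remains to show that $|\psi(p)-\psi(q_n)|\leq2n$ for every tame $\psi$ on $W_n$. Say that a string $\sigma\prec r$ is \emph{good} for $x=\graph(r)\oplus L$ if $|\psi-\psi(x)|\leq1$ at all points of $W_n$ that contain $\graph(\sigma)\oplus L$. Put $x_0=p$ and $x_n=q_n$, and let $\sigma_0$ be good for both. For $0<i<n$, let $x_i=w(\sigma_{i-1}\cat(2i)^\infty)$, and let $\sigma_i\succeq\sigma_{i-1}$ be good for $x_i$. For each $i<n$, the value of $\psi$ at $w(\sigma_{n-1}\cat(2i+1)^\infty)$ is within $1$ of both $\psi(x_i)$ and $\psi(x_{i+1})$. The bound follows.
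\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:desc}]
Let $\mathcal Z_n$ be the arithmetical class of sets whose columns all lie in a single $W_m$ with $m\geq n$. Define $f_n(A)=A'\oplus\bigoplus_eB_e$, where $B_e=\iota(\Gamma_e(A)^{(\omega)})$ if $\Gamma_e(A)\in\mathcal Z_n$, and $B_e=\varnothing$ otherwise. This function is Borel. It is uniformly order-preserving because operators compose effectively. Since $\iota(X^{(\omega)})$ decides uniformly whether $X\in\mathcal Z_{n+1}$, we have $f_{n+1}(A)\leq_ef_n(A)$.

Fix $n$ and a set $D=\iota(D_0)$. For $x\in W_n^\N$, put $A(x)=D\oplus\bigoplus_jx_j$. Coding $D_0$ by further columns $w(0^\infty)$ and $w(1\cat0^\infty)$ gives a member of $\mathcal Z_n$ with the same enumeration degree and the same Turing degree as $A(x)$. So $f_n(A(x))$ is not arithmetical in $A(x)$. It suffices to find $x$ such that $f_{n+1}(A(x))$ is.

For the purpose of forcing, regard $W_n$ as discrete and $W_n^\N$ as Baire space. Fix $k$ such that ``all columns of $\Gamma_e(A(x))$ lie in $W_m$'' is $\Sigma^0_k$ in $x\oplus D$. Build a sequence $\tau\in(W_n\cup\{*\})^\N$, arithmetical in $D$ and with infinitely many stars, such that every way of filling the stars with $p$ or $q_n$ is $k$-generic over $D$. To do so, alternate between adding a star and meeting the next genericity requirement for each of the finitely many current fillings in turn. Let $x$ be the filling that codes $D^{(\omega)}$, and let $A=A(x)$. Then $D^{(\omega)}$ is arithmetical in $A$.

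Suppose all columns of $\Gamma_e(A)$ lie in $W_m$, where $m>n$. Some $x\res l$ forces this. Take any filling that extends $x\res l$, and any star beyond $l$. Replacing the entry there by an arbitrary point of $W_n$ preserves genericity. So each column of the output of $\Gamma_e$, as a function of that entry, is a continuous map $W_n\to W_m$. By Lemma~\ref{lem:roy}, exchanging $p$ and $q_n$ there does not change the output. Axioms are finite, so all fillings that extend $x\res l$ give the same output. Taking the one that uses only $p$ beyond $l$, we see that $\Gamma_e(A)$ is c.e.\ in $D\oplus\tau$.

An index for this enumeration can be found arithmetically in $A$, uniformly in $e$. From the index, $D^{(\omega)}$ computes $\Gamma_e(A)^{(\omega)}$. Hence $f_{n+1}(A)$ is arithmetical in $A$.
\end{proof}

\section{Recovering Uniformity}\label{sec:unif}

\begin{definition}
Let $F\colon2^I\to\PN$ and $P\subseteq2^I$. An operator $\Psi$ \emph{tracks} a permutation $\pi$ on $P$ if $\Psi(F(x))=F(\pi x)$ whenever both $x$ and $\pi x$ are in $P$. Given a computable sequence $(\pi_j)$ of permutations, $F$ is \emph{uniform on $P$} for $(\pi_j)$ if there is a computable sequence $(\Psi_j)$ of operators such that $\Psi_j$ tracks $\pi_j$ on $P$.
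\end{definition}

We also need a relative notion. An \emph{operator with advice from} $I_0\subseteq I$ is an arbitrary family $(\Psi^g)_{g\subseteq I_0}$ of operators. At a point $x$ we apply the member $\Psi^{x\cap I_0}$.

For the rest of this section, let $J=\N\times\F$ and $I=\Z^2\times J$. The generators $t_n$ act on $J$ through its second coordinate. The \emph{blocks} of $I$ are the sets $\{(r,k)\}\times J$, and its \emph{sheets} are the sets $\Z^2\times\{m\}\times\F$. For a permutation $\pi$ of $J$, let $\hat\pi$ act as $\pi$ on the block $(0,0)$ and trivially elsewhere.

The next lemma turns finitely many operators that are usually right into infinitely many that are always right on one large set. Its algebra is the classical commutator trick for generating countably many permutations by finitely many \cite{Galvin}. The use of a commuting group with spectral gap is borrowed from Popa's cocycle superrigidity \cite{Popa}.

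\begin{lemma}\label{lem:track}
Let $(\pi_j)$ be a computable sequence of permutations of $J$. There is a finite set $S$ of computable permutations of $I$, which preserve every sheet if the $\hat\pi_j$ do, with the following property.

Let $F\colon2^I\to\PN$, let $I_0\subseteq I$ be $S$-invariant, let $0<\eps\leq\eps_0$, and let $B$ be Borel with $\mu(B)\leq\eps$. Suppose that for each $s\in S$, an operator $\Phi_s$ with advice from $I_0$ sends $F(x)$ to $F(sx)$ for all $x\notin B$. Then there is a Borel set $P$ with $\mu(P)\geq1-6\eps$ on which each $\hat\pi_j$ is tracked by an operator with advice from $I_0$. If $I_0=\varnothing$, then $F$ is uniform on $P$ for $(\hat\pi_j)$.
\end{lemma}

\begin{proof}
We may assume that each permutation is repeated infinitely often in the sequence, at computable places. Let $N_j=[2^j,2^{j+1})$. For $(r,k,p)\in\Z^2\times J$, define
\begin{align*}
a(r,k,p)&=(r+1,k,p), & h_i(r,k,p)&=(r,k,t_ip)\quad(1\leq i\leq d),\\
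b(r,k,p)&=\begin{cases}(0,k+1,p)&\text{if }r=0,\\(r,k,p)&\text{otherwise,}\end{cases}
& c(r,k,p)&=\begin{cases}(r,k,\pi_jt_rp)&\text{if }k\geq0\text{ and }r\in N_j,\\(r,k,t_rp)&\text{if }k<0\text{ or }r\leq0.\end{cases}
\end{align*}
Let $S$ consist of these maps and their inverses. Each $h_i$ commutes with $a$.

Put $c_n=a^{-n}ca^n$. For $n\in N_j$, this map acts on the block $(0,k)$ as $\pi_jt_n$ if $k\geq0$, and as $t_n$ if $k<0$. Therefore
\begin{equation}\label{eq:comm}
c_n\,b\,c_n^{-1}=\hat\pi_j\,b\qquad(n\in N_j).
\end{equation}

Since $I_0$ is invariant, $x\cap I_0$ determines $wx\cap I_0$ for every word $w$ in $S$. So the finite compositions and majorities below are again operators with advice from $I_0$, and we suppress the advice. If $I_0=\varnothing$, their indices are computed from the finitely many indices of the $\Phi_s$.

\emph{Step 1: powers of $a$.} Apply Lemma~\ref{lem:core} to $B$ and the three families $(h_ia^e)_{i\leq d}$, for $e=-1,0,1$. Call the resulting set $Q$. Let $\Theta_0$ be the identity, and for $n\geq0$ let
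\[\Theta_{n+1}=\Maj_{i\leq d}\ \Phi_{h_i^{-1}}\circ\Phi_a\circ\Theta_n\circ\Phi_{h_i}.\]
We claim that $\Theta_n$ tracks $a^n$ on $Q$. Suppose $x$ and $z=a^{n+1}x$ are in $Q$. For at least $47/50$ of the indices $i$, the three points
\[h_ix,\qquad a^nh_ix=h_ia^{-1}z,\qquad a^{n+1}h_ix=h_iz\]
lie in $Q$. For each such $i$, the $i$th term sends $F(x)$ to $F(z)$, by induction. This proves the claim. Define $\Theta_{-n}$ in the same way from $a^{-1}$.

\emph{Step 2: many routes to $\hat\pi_j$.} Call $x$ \emph{$j$-good} if, for more than $3/4$ of the $n\in N_j$, the points $a^nx$, $c^{-1}a^nx$ and $c_n^{-1}x$ all lie in $Q$. We claim that almost every $x$ is $j$-good for all large $j$.

The shift $a$ is ergodic. By Birkhoff's theorem, the proportion of $n\in N_j$ with $a^nx\notin Q\cap cQ$ almost surely tends to a limit of at most $4\eps$.

For the third point, we bound the norm of $(c_n)_{n\in N_j}$ block by block. The interval $r+N_j$ meets at most $j+3$ of the sets $(-\infty,0],N_0,N_1,\dots$. On each of these pieces, $c_n$ acts on the block $(r,k)$ as $\rho\, t_{r+n}$ for a fixed permutation $\rho$. By Lemma~\ref{lem:norm}(b), the norm is at most $2(j+3)2^{-j/2}$. These bounds are square summable. By Lemma~\ref{lem:norm}(a), Chebyshev and Borel--Cantelli, the proportion of $n\in N_j$ with $c_n^{-1}x\notin Q$ almost surely tends to $\mu(Q^c)\leq2\eps$. Since $6\eps<1/4$, the claim follows.

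Choose $j_0$ so that the set $Q^*$ of those $x\in Q$ that are $j$-good for all $j\geq j_0$ has measure at least $1-3\eps$. Let $P=Q^*\cap bQ^*$. Suppose that $j\geq j_0$ and that $x$ and $z=\hat\pi_jx$ are in $P$. Put $y=b^{-1}x\in Q^*$. By \eqref{eq:comm}, each $n\in N_j$ gives a route
\[x\xrightarrow{b^{-1}}y\xrightarrow{a^n}a^ny\xrightarrow{c^{-1}}c^{-1}a^ny\xrightarrow{a^{-n}}c_n^{-1}y\xrightarrow{b}c_n^{-1}z\xrightarrow{a^n}c^{-1}a^nz\xrightarrow{c}a^nz\xrightarrow{a^{-n}}z.\]
As $y$ and $z$ are $j$-good, more than half of these routes stay in $Q$. Along such a route, the corresponding composition of the operators $\Phi_s$ and $\Theta_{\pm n}$ sends $F(x)$ to $F(z)$. So the majority of these compositions over $n\in N_j$ tracks $\hat\pi_j$ on $P$. For $j<j_0$, use a later occurrence of $\pi_j$.
\end{proof}

We now apply the lemma twice. The first application uses advice, which we then freeze. The second needs none.

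\begin{proposition}\label{prop:sec}
Let $f$ be Borel and permutation invariant, and let $(\pi_j)$ be a computable sequence of permutations of $\N$. There is a computable permutation $\rho$ such that, for a non-null set of $g$, the function $y\mapsto f(\rho(g\oplus y))$ is uniform for $(\pi_j)$ on a Borel set of measure at least $1-\eps_0$.
\end{proposition}

\begin{proof}
Regard the $\pi_j$ as permutations of $J$, and let $S_1$ be the set given by Lemma~\ref{lem:track}. Fix a computable bijection between $I$ and $\F$. For $s\in S_1$ and $m\in\N$, let $s_m$ be the permutation of $J$ that acts as $s$ on $\{m\}\times\F$ and trivially elsewhere. Applied to the sequence of all $s_m$, the lemma gives a set $S_2$ that preserves the sheets. Put $\eps=\eps_0/(72|S_1|)$.

Regard $f$ as a function on $2^I$. For $s\in S_2$, the least $e$ with $\Gamma_e(f(x))=f(sx)$ is a Borel function of $x$. Outside a set of measure $\eps$, these finitely many functions agree with functions of finitely many coordinates. Choose $m$ so that these coordinates lie in the union $I_0$ of the sheets numbered below $m$. The lemma gives a set $P$ with $\mu(P)\geq1-6\eps$ on which each $\hat s_m$ is tracked with advice from $I_0$.

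The set $E=\{(0,0)\}\times\{m\}\times\F$ is a copy of $I$ disjoint from $I_0$. Write $x=(g_1,w)$, where $w\in2^I$ is the part of $x$ on $E$. Then $\hat s_m(g_1,w)=(g_1,sw)$. For a positive measure set of $g_1$, the section of $P$ at $g_1$ has measure at least $1-6\eps$. Fix such a $g_1$, and let $F(w)=f(g_1,w)$. The advice is now fixed. So for each $s\in S_1$, a single operator sends $F(w)$ to $F(sw)$ outside a Borel set of measure $12\eps$.

Apply the lemma to $F$ and $S_1$, with no advice. It shows that $F$ is uniform for $(\hat\pi_j)$ on a set of measure at least $1-72|S_1|\eps=1-\eps_0$. Write $w=(g_2,y)$, where $y$ is the part of $w$ on the block $(0,0)$. For a positive measure set of $g_2$, the section of that set at $g_2$ has measure at least $1-\eps_0$, and $y\mapsto f(g_1,g_2,y)$ is uniform for $(\pi_j)$ on it. By Fubini's theorem, these pairs $g=(g_1,g_2)$ do not lie in a null set. The splitting of the coordinates between $g$ and $y$ is computable and independent of $g$, and it defines $\rho$.
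\end{proof}

\section{A Classification Almost Everywhere}\label{sec:ae}

\begin{theorem}\label{thm:ae}
If $f\colon\PN\to\PN$ is measurable and permutation invariant, then there are a set $C$ and a type $\T$ such that $f(A)\equiv_eC\oplus\T(A)$ for almost every $A$.
\end{theorem}

Every function $A\mapsto C\oplus\T(A)$ is permutation invariant, so the list cannot be shortened.

For each $m$, identify $[m,\infty)$ with $\F$, computably and uniformly in $m$. Let $t_{m,i}$ be the permutation of $\N$ that fixes $[0,m)$ pointwise and acts as $t_i$ on $[m,\infty)$. Let $\G$ be the group generated by the $t_{m,i}$ and the transpositions. We list it as a computable sequence by listing words in the generators.

Two lemmas settle the case of a function that is uniform for $\G$ on a large set. Outside that set, the operators return meaningless values that depend on the starting point. The first lemma replaces these by canonical values, so that statistics of $F$ can be estimated with arbitrarily small error. Below, $\vec p$ ranges over finite tuples of distinct numbers, $y(\vec p)$ is the string of bits of $y$ at these positions, and $q$ ranges over the rationals.

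\begin{lemma}\label{lem:stat}
Let $F\colon2^\N\to\PN$ be Borel and uniform for $\G$ on a Borel set of measure at least $1-\eps_0$. There are a Borel set $P$ of positive measure and Borel functions $u_k\colon2^\N\to[0,1]$ with the following properties, where $U_k(\sigma)$ denotes the mean of $u_k$ on the cylinder $[\sigma]$.
\begin{enumerate}[(a)]
\item For $z\in P$, we have $u_k(z)=1$ if $k\in F(z)$, and $u_k(z)=0$ otherwise.
\item For almost every $y\in P$, the set $R_y=\{\langle k,\vec p,q\rangle\mid q<U_k(y(\vec p))\}$ satisfies $R_y\leq_eF(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi_\gamma$ be the operator attached to the word $\gamma$. Let $M$ be the average of $t_{0,1},\dots,t_{0,d}$, and put $\eta=1/50$. By Lemma~\ref{lem:core}, we can shrink the given set to a set $P$ with $\mu(P)\geq1-2\eps_0$ and $M1_{P^c}\leq\eta$ on $P$.

\emph{A random tree.} Label the nonroot nodes $v$ of the ternary tree $3^{<\omega}$ by independent uniformly random elements $\ell_v$ of $\{t_{0,1},\dots,t_{0,d}\}$. Given $z\in2^\N$, put $z_\varnothing=z$ and $z_{vi}=\ell_{vi}z_v$. Call $v$ \emph{sound} if it is the root of a subtree in which every node $w$ has two children and satisfies $z_w\in P$. Thus $v$ is sound if and only if $z_v\in P$ and at least two children of $v$ are sound.

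If $z\in P$, then the root is unsound with probability at most $\eta$. To see this, first ask only for a subtree of height $n$, and argue by induction on $n$. Each child fails with probability at most $2\eta$, so the root fails with probability at most $3(2\eta)^2\leq\eta$. Then apply K\"onig's lemma. It also follows that, for $z\in P$, each child of the root is unsound with probability at most $2\eta$.

Let $r_n(z)$ be the probability that some path of unsound nodes leads from the root to depth $n$. Always $r_{n+1}(z)\leq3Mr_n(z)$. If $z\in P$, such a path requires a second unsound child of the root. Different children are independent, so in this case $r_{n+1}(z)\leq6\cdot2\eta\,Mr_n(z)\leq\frac14Mr_n(z)$. By Lemma~\ref{lem:norm},
\[\|r_{n+1}\|_2\leq3\|1_{P^c}Mr_n\|_2+\tfrac14\|r_n\|_2\leq\Bigl(3\sqrt{2\eps_0}+\tfrac3{500}+\tfrac14\Bigr)\|r_n\|_2\leq\tfrac12\|r_n\|_2.\]
Hence $\int r_n\leq2^{-n}$.

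\emph{Canonical values.} Given initial sets $X_v$ at the nodes of depth $n$, evaluate the tree towards the root by
\[X_v=\Maj_{i<3}\Psi_{\ell_{vi}^{-1}}(X_{vi}).\]
Call the initial sets \emph{admissible} if $X_v=F(z_v)$ at every sound node of depth $n$. In that case, by induction, $X_v=F(z_v)$ at every sound node of depth at most $n$.

Suppose no path of unsound nodes leads from the root to depth $n$. Then every branch meets a sound node by depth $n$. So the value at the root is the same for all admissible initial sets at all depths $\geq n$. Call this value $\tilde F(z,\ell)$, and put $\tilde F(z,\ell)=\varnothing$ if there is no such $n$. Define
\[u_k(z)=\phi\bigl(\Pr\nolimits_\ell[k\in\tilde F(z,\ell)]\bigr),\qquad\text{where }\phi(t)=\min(1,\max(0,3t-1)).\]
If the root is sound, then $\tilde F(z,\ell)=F(z)$. This proves (a).

\emph{Estimates from $F(y)$.} Call a function $w\colon2^\N\to[0,1]$ an \emph{estimator} if a single operator enumerates $\{q\mid q<w(y)\}$ from $F(y)$ for every $y$. Let $\gamma\in\G$ and $z=\gamma y$. Each $z_v$ equals $\gamma_vy$, for a word $\gamma_v$ computed from $\gamma$ and the labels. If $y\in P$, then the initial sets $\Psi_{\gamma_v}(F(y))$ at depth $n$ are admissible. Apply $\phi$ to the probability that $k$ lies in the resulting root value. Only finitely many labels are involved, so this defines an estimator, effectively in $k$, $\gamma$ and $n$. For $y\in P$, it differs from $u_k(\gamma y)$ by at most $3r_n(\gamma y)$. Its error in $L^1(P)$ is therefore at most $3\cdot2^{-n}$.

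Given $\vec p=(p_0,\dots,p_{m-1})$, compute $\gamma\in\G$ with $\gamma(p_j)=j$ for $j<m$. By Lemma~\ref{lem:norm}, applied on each cylinder of length $m$, the function $\frac1N\sum_{i=1}^Nu_k(t_{m,i}\gamma y)$ is within $2/\sqrt N$ of $U_k(y(\vec p))$ in $L^2$. Averages of estimators are estimators. So we can effectively find estimators for $U_k(y(\vec p))$ with any prescribed error in $L^1(P)$.

Number the triples $(k,\vec p,l)$. For the $i$th triple, take an estimator $w_i$ with error at most $2^{-i-l}$. By Markov's inequality and Borel--Cantelli, for almost every $y\in P$ there is an $i_0$ such that $|w_i(y)-U_k(y(\vec p))|\leq2^{-l}$ for all $i\geq i_0$. Then $q<U_k(y(\vec p))$ if and only if $q+2^{-l}<w_i(y)$ for some $l$ such that $(k,\vec p,l)$ has number $i\geq i_0$. This proves (b).
\end{proof}

\begin{lemma}\label{lem:class}
Under the hypotheses of Lemma~\ref{lem:stat}, there are a set $C$ and a type $\T$ such that $F(y)\equiv_eC\oplus\T(y)$ for almost every $y\in P$.
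\end{lemma}

\begin{proof}
Let $C=\{\langle k,\sigma,q\rangle\mid q<U_k(\sigma)\}$. Call $i\in\{0,1\}$ \emph{visible} if, for some $k$ and $\sigma$, changing one bit of $\sigma$ to $i$ strictly increases $U_k(\sigma)$. Let $\T$ be the type that includes $y$ exactly when $1$ is visible, and includes $\ov y$ exactly when $0$ is visible.

For strings of equal length, write $\sigma\sqsubseteq\tau$ if $\tau(j)=\sigma(j)$ whenever $\sigma(j)$ is visible. One passes from $\tau$ to $\sigma$ by changing bits to invisible values, so
\begin{equation}\label{eq:mono}
\sigma\sqsubseteq\tau\quad\Longrightarrow\quad U_k(\sigma)\leq U_k(\tau).
\end{equation}
Almost every $y$ has a constant $n_0$ such that, for all $n$, the string $y\res(3n+n_0)$ contains at least $n$ zeros and $n$ ones. We prove three reductions for such $y$.

First, $\T(y)\leq_eR_y$. Let $i$ be visible. Fix strings $\sigma,\tau$ that differ only at a place $l$, with $\tau(l)=i$ and $U_k(\sigma)<q<U_k(\tau)$. Fix distinct positions $p_j$, for $j\neq l$, with $y(p_j)=\sigma(j)$. For every other position $p_l$, we have $y(p_l)=i$ if and only if $\langle k,\vec p,q\rangle\in R_y$.

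Second, $C\leq_eR_y\oplus\T(y)$. Let $\sigma$ have length $n$. If $i$ is visible, let $E_i$ be any set of $n$ positions at which $y$ has value $i$; such sets can be enumerated from $\T(y)$. If $i$ is invisible, let $E_i=[0,3n+n_0)$. Consider the finitely many tuples $\vec p$ with $p_j\in E_{\sigma(j)}$ for all $j<n$. All of them satisfy $\sigma\sqsubseteq y(\vec p)$, and at least one satisfies $\sigma=y(\vec p)$. By \eqref{eq:mono}, $q<U_k(\sigma)$ if and only if $\langle k,\vec p,q\rangle\in R_y$ for all of them.

Third, $F(y)\leq_eC\oplus\T(y)$ for almost every $y\in P$. Let
\[W(y)=\{k\mid \exists\sigma\ (\sigma\sqsubseteq y\res|\sigma|\ \text{ and }\ U_k(\sigma)>1-2^{-k})\}.\]
Then $W(y)\leq_eC\oplus\T(y)$. By \eqref{eq:mono}, $k\in W(y)$ if and only if $U_k(y\res n)>1-2^{-k}$ for some $n$. By martingale convergence and Lemma~\ref{lem:stat}(a), $F(y)\subseteq W(y)$ for almost every $y\in P$. Summing over the minimal strings $\sigma$ with $U_k(\sigma)>1-2^{-k}$ gives
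\[\mu\{y\mid k\in W(y)\text{ and }u_k(y)=0\}\leq2^{-k}.\]
So $W(y)\setminus F(y)$ is finite for almost every $y\in P$.

The three reductions and Lemma~\ref{lem:stat}(b) prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
The computable permutations form a countable group. After changing $f$ to $\varnothing$ on an invariant null set, we may therefore assume that $f$ is Borel.

\emph{Step 1: sections.} Apply Proposition~\ref{prop:sec} to $\G$, and then Lemma~\ref{lem:class}. For a non-null set of $g$, we obtain $C$ and $\T$ such that $f(g\oplus y)\equiv_eC\oplus\T(y)$ for a positive measure set of $y$. By the Hewitt--Savage law, this then holds for almost every $y$.

For a fixed type $\T$, the set of pairs $(g,C)$ with the latter property is Borel. Its sections are countable, since each such $C$ is an atom of the distribution of $\Gamma_e(f(g\oplus\cdot))$ for some $e$. By the Lusin--Novikov theorem \cite[18.10]{Kechris}, its projection is Borel and admits a Borel selector $g\mapsto C(g)$. The projection is invariant under finitely supported permutations, so it is conull for some $\T$. Fix this $\T$. Since $f(g\oplus y)\equiv_ef(y\oplus g)$, we have
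\begin{equation}\label{eq:sym}
f(g\oplus y)\equiv_eC(g)\oplus\T(y)\equiv_eC(y)\oplus\T(g)\qquad\text{for almost every }(g,y).
\end{equation}

\emph{Step 2: a better representative.} We use \eqref{eq:sym} to replace $f$ by a function that is uniform with no frozen coordinates. Let $\delta=\eps_0/9$. A single pair of operators witnesses the second equivalence in \eqref{eq:sym} on a set of positive measure. By the Lebesgue density theorem, it does so with relative measure at least $1-\delta$ in some rectangle $[\sigma]\times[\tau]$. Put $H_0(g)=C(\sigma\cat g)$ and $H_1(y)=C(\tau\cat y)$. We obtain operators $\Lambda_0,\Lambda_1$ such that
\[\Lambda_1(H_0(g)\oplus\T(y))=H_1(y)\qquad\text{and}\qquad\Lambda_0(H_1(y)\oplus\T(g))=H_0(g)\]
outside a set of pairs of measure $\delta$. Let $P_0$ be the set of $g$ for which both equations hold with probability at least $7/8$ over $y$. Then $\mu(P_0)\geq1-8\delta$.

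Let $(\gamma_j)$ be the listing of $\G$. Compute $e_0<e_1<\cdots$ such that $e_n>2^n$ and $\gamma_j^{-1}(e_n)>2^n$ for all $j\leq n$. Put $E=\{e_n\mid n\in\N\}$. Each set $E\cup\gamma_j^{-1}E$ is computable, uniformly in $j$, and has density zero. For an infinite computable set $L$, let $x_L\in2^\N$ list the bits of $x$ on $L$. Define
\[F(x)=H_0(x_E)\oplus\T(x).\]

We check that $F(x)\equiv_ef(x)$ almost everywhere. Put $g=x_E$ and $y=x_{\N\setminus E}$. Applying \eqref{eq:sym} to $(\sigma\cat g,y)$ and to $(g,y)$ gives, almost surely,
\[H_0(g)\oplus\T(y)\equiv_eC(y)\oplus\T(g)\equiv_ef(x).\]
This degree bounds $\T(g)$, so it is also the degree of $F(x)$.

\emph{Step 3: uniformity of $F$.} Fix $j$, and put $g=x_E$ and $g^*=(\gamma_jx)_E$. Split the complement of $E\cup\gamma_j^{-1}E$ into infinite computable sets $L_1,\dots,L_N$, and put $y_i=x_{L_i}$. The $y_i$ are independent of each other and of $(g,g^*)$. From $F(x)$ we can uniformly enumerate $\T(\gamma_jx)$ and
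\[\Maj_{i\leq N}\Lambda_0\bigl(\Lambda_1(H_0(g)\oplus\T(y_i))\oplus\T(g^*)\bigr).\]
Given $g,g^*\in P_0$, the terms equal $H_0(g^*)$ independently, each with probability at least $3/4$. So we can compute $N$ from $j$ such that the set $B_j$ of those $x$ for which $g,g^*\in P_0$ but the majority differs from $H_0(g^*)$ has measure at most $\delta2^{-j-1}$.

Thus $F$ is uniform for $\G$ on $\{x\mid x_E\in P_0\}\setminus\bigcup_jB_j$, a set of measure at least $1-9\delta=1-\eps_0$. By Lemma~\ref{lem:class}, $f(x)$ is equivalent on a set of positive measure to the join of a fixed set with a fixed type. The Hewitt--Savage law extends this to almost every $x$.
\end{proof}

Lemma~\ref{lem:skip} translates the theorem into the language of Theorem~\ref{thm:NC}.

\begin{corollary}\label{cor:ae}
Let $f$ be measurable and $e$-invariant. Then $f$ is almost everywhere constant in degree, or $A\leq_ef(A)$ almost everywhere, or $A^\diamond\leq_ef(A)\oplus\varnothing'$ almost everywhere. Moreover, for some $C$, the function $f(A)\oplus\varnothing'$ is almost everywhere equivalent to one of the uniformly $e$-invariant functions $C$, $C\oplus A$, $C\oplus A^\diamond$ and $C\oplus A'$.
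\end{corollary}

To recover Kjos-Hanssen's theorem, apply Theorem~\ref{thm:ae} to $\iota\circ f$, where $f$ is Turing invariant. If the type is not $\varnothing$, then $\iota(f(A))\equiv_e\iota(f(\ov A))$ enumerates both $A$ and $\ov A$ for almost every $A$. Hence $A\leq_Tf(A)$.

\section{Order-Preserving Functions}\label{sec:op}

\begin{theorem}\label{thm:op}
Let $f\colon\PN\to\PN$ be order-preserving. Assume that $f$ is Borel, or assume AD. Then $f$ is constant in degree on a cone, or $A\leq_ef(A)$ on a cone, or $A^\diamond\leq_ef(A)$ on a cone.
\end{theorem}

AD is used only through its regularity consequences: measurability, the Baire property, the perfect set property, and continuous uniformization on a comeager set. Yu \cite{Yu} isolated such hypotheses for the theorem of Lutz and Siskind.

The obstacle is that a random set enumerates no noncomputable total set. A function that responds only to the total information in its input could therefore be invisible to Theorem~\ref{thm:ae}. The next lemma excludes such functions. Its first paragraph follows \cite{LS,Yu}. The category argument is modelled on the usual proof that the countable power of eventual equality is not essentially countable.

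\begin{lemma}\label{lem:cube}
Let $f$ be as in Theorem~\ref{thm:op}, and suppose that $f$ is not constant in degree on any cone. There is a total set $D$ such that $X\mapsto f(D\oplus X)$ is not constant in degree on any uncountable set.
\end{lemma}

\begin{proof}
The range of $f$ is uncountable. Otherwise we could join one preimage of each value, and $f$ would be constant in degree above the join. So the range contains a Cantor set. Choose preimages continuously on a comeager part of it; for Borel $f$, use Jankov--von Neumann uniformization \cite[18.1]{Kechris}. Passing to a smaller Cantor set gives a continuous $\varphi\colon2^\N\to2^\N$ such that $f\circ\varphi$ is injective. Fix a total set $D_0$ with $\varphi(V)\leq_eD_0\oplus\iota(V)$ for all $V$.

Let $\mathcal Y$ be the set of finite variants of the sets $\iota(V)$. Topologize it as the disjoint sum of the compact spaces
\[\mathcal Y_E=\{Y\mid\forall i\ (Y(2i)=Y(2i+1)\iff i\in E)\},\qquad E\subseteq\N\text{ finite}.\]
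It is Polish, and finite changes of bits act on it by homeomorphisms with dense orbits. Regard $Z\in\mathcal Y^\N$ as a subset of $\N^2$ with columns in $\mathcal Y$, and put $F(Z)=f(D_0\oplus Z)$. Then $F$, as a map into $2^\N$, is continuous on a dense $G_\delta$ set $\mathcal G=\bigcap_n\mathcal G_n$, where each $\mathcal G_n$ is open. We may take $\mathcal G$ to be invariant under finite changes. Call $p\in\N^2\setminus Z$ \emph{pivotal} for $Z$ if $F(Z\cup\{p\})\neq F(Z)$.

We claim that, for each $m$, the relatively open set of $Z\in\mathcal G$ that have a pivotal point in a column $\geq m$ is dense. Suppose it misses a nonempty basic open set $\mathcal U$. Choose a column $n\geq m$ that $\mathcal U$ does not restrict. On $\mathcal U\cap\mathcal G$, the function $F$ is invariant under finite changes in column $n$. By the Kuratowski--Ulam theorem, we can fix the other columns so that $Z\in\mathcal U\cap\mathcal G$ for comeagerly many values $Y$ of column $n$. By continuity and the density of orbits, $F(Z)$ is the same set for all these $Y$. They include uncountably many sets $\iota(V)$, because $\mathcal Y_\varnothing$ is open. For each of these, $f(\varphi(V))\leq_eF(Z)$. This is impossible, since $f\circ\varphi$ is injective, and the claim is proved.

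So we can fix $Z\in\mathcal G$ such that every finite variant of $Z$ has pivotal points in arbitrarily late columns. We construct numbers $0=m_0<m_1<\cdots$ and finite sets $E_n$ contained in the columns $[m_n,m_{n+1})$. For a finite or infinite binary sequence $\sigma$, write $Z_\sigma=Z\cup\bigcup_{\sigma(i)=1}E_i$.

At stage $n$, we first arrange that $F(Z_\sigma\cup E_n)\neq F(Z_\sigma)$ for all $\sigma\in2^n$. Start with $E_n=\varnothing$ and treat the strings $\sigma$ in turn. If the inequality fails for $\sigma$, add to $E_n$ a pivotal point for $Z_\sigma\cup E_n$. If this point lies in a late enough column, continuity preserves the inequalities already obtained.

Next, choose $m_{n+1}$ beyond the columns of $E_n$. For $\tau\in2^{n+1}$, let $\mathcal U_\tau$ be the set of points that agree with $Z_\tau$ on the columns below $m_{n+1}$. By taking $m_{n+1}$ large, we ensure that each $\mathcal U_\tau$ is contained in $\mathcal G_n$, and that $F[\mathcal U_{\sigma0}\cap\mathcal G]$ and $F[\mathcal U_{\sigma1}\cap\mathcal G]$ are disjoint for each $\sigma\in2^n$.

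Now $Z_X\in\mathcal G$ for every $X\in2^\N$, and $X\mapsto F(Z_X)$ is injective. Let $D$ be a total set that computes $D_0$, $Z$ and the sequence $(E_n)$. Then $D_0\oplus Z_X\leq_eD\oplus X$, and so $F(Z_X)\leq_ef(D\oplus X)$. A degree bounds only countably many sets, so $D$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
Suppose that $f$ is not constant in degree on any cone, and take $D$ from Lemma~\ref{lem:cube}. The function $X\mapsto f(D\oplus X)$ is measurable and $e$-invariant. Its type in Theorem~\ref{thm:ae} is not $\varnothing$. So there is a conull set $\mathcal R$ such that one of the following holds:
\begin{enumerate}[(i)]
\item $X\leq_ef(D\oplus X)$ for all $X\in\mathcal R$;
\item $\ov X\leq_ef(D\oplus X)$ for all $X\in\mathcal R$.
\end{enumerate}

The collection $\mathcal I=\{B\mid\exists A\ (B\leq_ef(A))\}$ is closed under joins and closed downwards, and it contains a conull set. Given any $B$, choose $X$ such that $X$, $X\mathbin{\triangle}B$ and their complements are all in $\mathcal I$. The join of these four sets enumerates $B$, so $B\in\mathcal I$. Since $f$ is order-preserving, every fixed set is reducible to $f(A)$ on a cone.

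Next we find a full cube inside $\mathcal R$. Let $Q_0\subseteq\mathcal R$ be compact and of positive measure. Flipping a late bit changes a measurable set only by a set of small measure. So we can choose $p_0<p_1<\cdots$ such that each
\[Q_{n+1}=\{X\in Q_n\mid X\mathbin{\triangle}\{p_n\}\in Q_n\}\]
has positive measure. The intersection of the $Q_n$ is nonempty, closed, and invariant under flipping any $p_n$. Hence it is invariant under arbitrary changes on $L=\{p_n\mid n\in\N\}$. Pick a member $X_0$ disjoint from $L$, and let $B=D\oplus\iota(X_0)\oplus\iota(L)$.

Consider a cone on which $B\leq_eA$ and $B\leq_ef(A)$. For $A$ in this cone, let
\[X=X_0\cup\{p_n\mid n\in K_A\}.\]
Then $X\in\mathcal R$ and $D\oplus X\leq_eA$, so $f(D\oplus X)\leq_ef(A)$. In case (i), we get $A\equiv_eK_A\leq_eB\oplus X\leq_ef(A)$. In case (ii), we get $A^\diamond=\ov{K_A}\leq_eB\oplus\ov X\leq_ef(A)$.
\end{proof}

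\section{Further Questions}

Theorems~\ref{thm:op} and~\ref{thm:desc} settle both parts of Martin's Conjecture for Borel order-preserving functions on the enumeration degrees: the first holds, with the skip as a third alternative, and the second fails. They do not settle the analogue of Steel's conjecture for this class. The counterexample in \cite{NC} is not order-preserving, and the functions of Theorem~\ref{thm:desc} are uniform.

\begin{question}
Is every Borel order-preserving function equivalent on a cone to a uniformly order-preserving function?
\end{question}

In Corollary~\ref{cor:ae}, the parameter $\varnothing'$ enters only when $\ov A$ is replaced by $A^\diamond$. It is needed for permutation invariant functions, as $A\mapsto\ov A$ shows. We have not determined whether it is needed for $e$-invariant ones.

\begin{question}
Is there a Borel $e$-invariant function $f$ with $f(A)\equiv_e\ov A$ for almost every $A$?
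\end{question}

\begin{thebibliography}{99}

\bibitem{AGK} U. Andrews, H. Ganchev, R. Kuyper, S. Lempp, J. S. Miller, A. Soskova and M. Soskova, \emph{On cototality and the skip operator in the enumeration degrees}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem{Bard} V. Bard, \emph{Uniform Martin's conjecture, locally}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem{DJK} R. Dougherty, S. Jackson and A. S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. 341 (1994).

\bibitem{Galvin} F. Galvin, \emph{Generating countable sets of permutations}, J. London Math. Soc. 51 (1995).

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KM} A. S. Kechris and B. D. Miller, \emph{Topics in Orbit Equivalence}, Lecture Notes in Math. 1852, Springer, 2004.

\bibitem{KNP} T. Kihara, K. M. Ng and A. Pauly, \emph{Enumeration degrees and non-metrizable topology}, arXiv:1904.04107.

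\bibitem{Liu} L. Liu, \emph{Lebesgue measure version of Martin Conjecture}, arXiv:2612.38576.

\bibitem{LS} P. Lutz and B. Siskind, \emph{Part 1 of Martin's Conjecture for order-preserving and measure-preserving functions}, J. Amer. Math. Soc. 38 (2025).

\bibitem{NC} A. Nakid Cordero, \emph{Martin's Conjecture in the enumeration degrees}, arXiv:2510.19147.

\bibitem{Popa} S. Popa, \emph{On the superrigidity of malleable actions with spectral gap}, J. Amer. Math. Soc. 21 (2008).

\bibitem{SS} T. A. Slaman and J. R. Steel, \emph{Definable functions on degrees}, Cabal Seminar 81--85, Lecture Notes in Math. 1333, Springer, 1988.

\bibitem{Steel} J. R. Steel, \emph{A classification of jump operators}, J. Symbolic Logic 47 (1982).

\bibitem{Steifer} T. Steifer, \emph{On the nonuniversality of Turing equivalence}, arXiv:2612.13960.

\bibitem{Yu} L. Yu, \emph{Order-preserving maps of the Turing degrees: regularity and consistency strength}, arXiv:2610.14548.

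\end{thebibliography}

\end{document}
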